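\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\tE}{\tilde{\mathbb E}}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\LL}{\mathbb L}
\newcommand{\sL}{\mathscr L}
\newcommand{\sG}{\mathscr G}
\newcommand{\Ds}{\nabla_{\!\sigma}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\pf}{\noindent{\em Proof}. }
\newcommand{\eop}{\hfill$\diamond$\medskip}

\title{Probabilistic Representation of Solutions of Degenerate Parabolic Systems with Monotone Coefficients of Arbitrary Growth and Integrable Data}
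\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve semilinear parabolic systems and their backward stochastic differential equations when the generator is monotone, with arbitrary growth in the unknown, and the forward coefficients are Lipschitz and possibly degenerate. The data may lie in a weighted $L^q$ space for any $q>1$. They may lie in $L^1$ if the diffusion matrix is bounded and the transition density is at most $\tau^{-d/2}e^{m(\tau)}$ with $\int_0\sqrt{m(\tau)/\tau}\,d\tau<\infty$. For every $m$ violating this condition, existence and uniqueness can both fail. Scalar equations have weak solutions in all these cases. Systems have renormalized solutions, which under $p$-growth are weak solutions for $q\ge2-1/p$. This exponent is optimal.
\end{abstract}

\section{Introduction}

This paper concerns the representation, by backward stochastic differential equations (BSDEs), of solutions $u:[0,T]\times\R^d\to\R^k$ of
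\begin{equation}\label{pde}
\partial_tu+\sL u+f(t,x,u,\sigma^*\nabla u)=0,\qquad u(T,\cdot)=h,
\end{equation}
where
\[
\sL=\frac12\sum_{i,j=1}^d(\sigma\sigma^*)_{ij}(t,x)\,\partial_i\partial_j+\sum_{i=1}^db_i(t,x)\,\partial_i
\]
acts on each component. The function $f$ is monotone in $u$ and Lipschitz in the gradient. Examples are the Allen--Cahn equation, Ginzburg--Landau systems and equations with exponential absorption.

The link between BSDEs and (\ref{pde}) goes back to Pardoux and Peng \cite{PP1,PP2}. For Sobolev solutions and Lipschitz $f$ it is due to Barles and Lesigne \cite{BL} and Bally and Matoussi \cite{BM}. Zhang and Zhao \cite[Theorems 2.4 and 2.6]{ZZ} extended it to scalar monotone $f$ growing like $|u|^p$. They assume that the data belong to a weighted space $L^{2p}_\rho$, that $b\in C_b^2$ and $\sigma\in C_b^3$, and that $\sigma\sigma^*$ is uniformly elliptic.

Other works relax some of these assumptions. Matoussi and Xu \cite{MX} allow general growth, with smooth coefficients and in an $L^2$ setting. Bally, Pardoux and Stoica \cite{BPS} treat symmetric operators, also in $L^2$. Bahlali, Essaky and Hassani \cite{BEH} treat degenerate systems with smooth coefficients and $L^q$ data, $q>1$, when the growth exponent of $f$ is less than $q$. They also allow logarithmic non-monotone terms, which we do not consider. Klimsiak solves scalar parabolic equations \cite{K2} and elliptic systems \cite{K1} with integrable or measure data, for $f$ independent of the gradient. He remarks in \cite{K1} that for systems $f(u)$ appears not to be locally integrable in general. For general BSDEs, the $L^1$ theory of Briand, Delyon, Hu, Pardoux and Stoica \cite{BDHPS} requires sublinear growth in $z$. With linear growth, integrability of the terminal value is not enough (Hu and Tang \cite{HT}, Buckdahn, Hu and Tang \cite{BHT}).

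The statement one would like is that (\ref{pde}) is well posed, and represented by its BSDE, for all integrable data and all Lipschitz $b,\sigma$, with no growth or ellipticity condition. We prove it for $L^q_\rho$ data, for every $q>1$. At $q=1$ it is false, even for smooth coefficients. It becomes true, for bounded $\sigma$, under a Dini condition on an upper bound for the transition density, and this condition cannot be weakened. The condition holds for uniformly elliptic, uniformly H\"ormander and kinetic operators. In particular, in the setting of \cite{ZZ} the growth assumption disappears and $L^{2p}_\rho$ is replaced by $L^1_\rho$. For systems we also find the exact exponent, $2-1/p$, from which on the nonlinear term is always integrable.

Compact embeddings, which drive the proof in \cite{ZZ}, are not available here. We use three other steps. First, the equivalence of norm principle holds for Lipschitz coefficients after a change of measure with bounded drift, and $f$ absorbs that drift. Second, we bound expectations uniformly over all bounded drifts. For $q=1$ this is done by iterating H\"older's inequality with exponents tending to $1$. Third, It\^o's formula for $|y|^2/\bar y$ bounds $Z$ in $L^1$ by these expectations, with no information on the size of $f$.

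Several ingredients are borrowed. The Jacobian argument is that of Kunita \cite{Ku} and \cite{BM}; see also \cite{FLT}. The commutator method is that of DiPerna and Lions \cite{DL} and Le Bris and Lions \cite{LL}. Our renormalized solutions follow \cite{DL} and, for systems, Fischer \cite{Fi}. Suprema over bounded drifts are used in \cite{HT,BHT}. Iteration with varying exponents is classical for heat kernels \cite{Da}, and $|y|^2/\bar y$ is a familiar Bellman function from martingale inequalities.

\section{The main results}

Let $W$ be an $\R^\ell$-valued Brownian motion on $(\Omega,\mathscr F,P)$. For $0\le t\le s\le T$ consider
\begin{align}
X_s^{t,x}&=x+\int_t^sb(r,X_r^{t,x})dr+\int_t^s\sigma(r,X_r^{t,x})dW_r,\label{sde}\\
Y_s^{t,x}&=h(X_T^{t,x})+\int_s^Tf(r,X_r^{t,x},Y_r^{t,x},Z_r^{t,x})dr-\int_s^TZ_r^{t,x}dW_r,\label{bsde}
\end{align}
with $Y\in\R^k$ and $Z\in\R^{k\times\ell}$. All coefficients are Borel, and matrices carry the Euclidean norm. We often omit the arguments $(t,x)$ of $f$.

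Write $\jp x=(1+|x|^2)^{1/2}$. Fix $\kappa>d$ and let $\rho=c\jp x^\kappa$, with $c$ such that $\int\rho^{-1}dx=1$. Let $L^q_\rho=L^q(\rho^{-1}dx)$, with norm $\|\cdot\|_q$, and let $\LL^q=L^1(0,T;L^q_\rho)$. In the following conditions $1\le q<\infty$ and $L\ge1$.
\begin{description}
\item[(H.1).] $h\in L^q_\rho$ and $f_0:=f(\cdot,\cdot,0,0)\in\LL^q$.
\item[(H.2).] $f$ is continuous in $y$, and $\psi_R:=\sup_{|y|\le R}|f(\cdot,\cdot,y,0)|\in\LL^1$ for every $R$.
\item[(H.3).] $(y-y')\cdot(f(t,x,y,z)-f(t,x,y',z))\le L|y-y'|^2$.
\item[(H.4).] $|f(t,x,y,z)-f(t,x,y,z')|\le L|z-z'|$.
\item[(H.5).] $b$ and $\sigma$ are Lipschitz in $x$, uniformly in $t$, and $b(\cdot,0)$, $\sigma(\cdot,0)$ are bounded.
\end{description}
One more condition is used for $q=1$.
\begin{description}
\item[(H.6).] $\sigma$ is bounded, and there is a nonincreasing $m:(0,T]\to[0,\infty)$ such that
\begin{gather}
P(X_s^{t,x}\in dy)\le(s-t)^{-d/2}e^{m(s-t)}dy\quad\text{for all }t<s\text{ and all }x,\label{dens}\\
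\int_0^T\sqrt{m(\tau)/\tau}\,d\tau<\infty.\label{dini}
\end{gather}
\end{description}
An exponent $q$ is called \emph{admissible} if $q>1$, or if $q=1$ and (H.6) holds.

For bounded uniformly elliptic $\sigma$, (H.6) holds with $m$ constant \cite{Fr,DM}. It holds with $m(\tau)=C+C\log(T/\tau)$ for $C_b^\infty$ coefficients satisfying a uniform H\"ormander condition \cite{KS}, and for the kinetic chains of \cite{DM}. It also allows $m(\tau)=C\tau^{-\alpha}$ for every $\alpha<1$.

Let $\sigma_j$ be the columns of $\sigma$, and put
\[
\theta=(\dv\sigma_j)_{j\le\ell},\qquad
B=b-\frac12\sum_j\big((\sigma_j\cdot\nabla)\sigma_j-\theta_j\sigma_j\big),\qquad
\vartheta=\theta-\sigma^*\nabla\log\rho .
\]
The second derivatives of $\sigma$ cancel in $\dv B$:
\begin{equation}\label{divB}
\dv B=\dv b-\frac12\sum_j\big(\operatorname{tr}[(\nabla\sigma_j)^2]-\theta_j^2\big).
\end{equation}
For Lipschitz $\sigma$ this follows by mollification. Thus $\theta$, $\vartheta$ and $\dv B$ are bounded and $|B|\le C\jp x$. We fix Borel versions with these bounds.

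We regard $x$ as part of the sample point. For fixed $t$, equip $\R^d\times\Omega$ with $\PP=\rho^{-1}dx\otimes P$ and with the augmented filtration $(\sG_s)_{s\ge t}$ generated by $x$ and $W_\cdot-W_t$. We then drop the superscripts $t,x$. A \emph{control} is a bounded progressively measurable $\R^\ell$-valued process $\beta$. It defines a measure $\PP^\beta$, with expectation $\E^\beta$, by
\[
d\PP^\beta=\Gamma^\beta_{t,T}\,d\PP,\qquad
\Gamma^\beta_{t,s}=\exp\Big(\int_t^s\beta_r\cdot dW_r-\frac12\int_t^s|\beta_r|^2dr\Big).
\]
For the control $\vartheta(s,X_s)$ we denote the measure by $\Q$, the expectation by $\tE$, and the conditional expectation given $\sG_s$ by $\tE_s$.

\begin{defi}\label{defbsde}
A solution of BSDE (\ref{bsde}) is a progressively measurable pair $(Y,Z)$, with $Y$ continuous, such that $\int_t^T(|Z_s|^2+|f(s,X_s,Y_s,Z_s)|)ds<\infty$ and (\ref{bsde}) hold $\PP$-a.s., and $Y$ is of class (D) under $\PP^\beta$ for every control $\beta$.
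\end{defi}
By H\"older's inequality, the last requirement holds whenever $\sup_s|Y_s|$ has a moment of order greater than $1$ under $\PP$ or $\Q$.

\begin{thm}\label{T1}
Assume (H.1)--(H.5) with $q$ admissible. For every $t$, BSDE (\ref{bsde}) has a unique solution. With $D=\|h\|_q+\|f_0\|_{\LL^q}$, it satisfies $\sup_s\tE|Y_s|+\tE\int_t^T|Z_s|ds\le CD$. If $q>1$, then
\begin{equation}\label{Lq}
\tE\Big[\sup_s|Y_s|^q+\Big(\int_t^T|Z_s|^2ds\Big)^{q/2}\Big]\le CD^q .
\end{equation}
If $q>1$ and (H.6) holds, then (\ref{Lq}) also holds under $\PP$.
\end{thm}

We turn to the PDE. For locally integrable $w$, let $\Ds w=\sigma^*\nabla w$ have the columns $\dv(w\sigma_j)-\theta_jw$, in the sense of distributions. If $\Ds w$ is locally integrable, define, for scalar test functions $\varphi$,
\[
(\sL w,\varphi)=-\int\Big[\frac12\Ds w\,(\sigma^*\nabla\varphi)+\varphi\,\Ds w\,\theta+w\dv(B\varphi)\Big]dx .
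\]
For smooth $w$ this equals $\int\varphi\,\sL w\,dx$. Given $w_T\in L^1_\rho$ and $F\in\LL^1$, we say that $w$ is a weak solution of
\begin{equation}\label{lin}
\partial_tw+\sL w+F=0,\qquad w(T)=w_T,
\end{equation}
if $w,\Ds w\in\LL^1$ and, for all $\varphi\in C_c^\infty((0,T]\times\R^d)$,
\[
\int w_T\,\varphi(T)dx+\int_0^T\Big[(\sL w,\varphi)+\int(F\varphi-w\,\partial_t\varphi)dx\Big]dt=0 .
\]

\begin{defi}\label{defpde}
Let $u,\Ds u\in\LL^1$ and $F=f(\cdot,\cdot,u,\Ds u)$. We call $u$ a weak solution of (\ref{pde}) if $F\in\LL^1$ and $u$ is a weak solution of (\ref{lin}) with data $(h,F)$. We call $u$ a renormalized solution if
\begin{equation}\label{tail}
\lim_{N\to\infty}\frac1N\int_0^T\!\!\int1_{\{|u|<N\}}|\Ds u|^2\rho^{-1}dx\,dt=0
\end{equation}
and, for every $\phi\in C_c^\infty(\R^k)$, $\phi(u)$ is a weak solution of (\ref{lin}) with data $(\phi(h),F^\phi)$, where
\begin{equation}\label{Fphi}
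F^\phi=\nabla\phi(u)\cdot F-\tfrac12\operatorname{tr}\big[(\Ds u)^*\,\nabla^2\phi(u)\,\Ds u\big].
\end{equation}
\end{defi}

\begin{thm}\label{T2}
Assume (H.1)--(H.5) with $q$ admissible.
\begin{enumerate}
\item[(a)] PDE (\ref{pde}) has a renormalized solution $u\in C([0,T];L^q_\rho)$ with $\Ds u\in L^{q\wedge2}(0,T;L_\rho^{q\wedge2})$. For every $t$, the solution of (\ref{bsde}) is given by
\begin{equation}\label{rep}
Y_s^{t,x}=u(s,X_s^{t,x})\ \ \PP\text{-a.s. for each }s,\qquad
Z_s^{t,x}=\Ds u(s,X_s^{t,x})\ \ ds\otimes\PP\text{-a.e.}
\end{equation}
In particular $u(t,x)=Y_t^{t,x}$ for a.a. $x$.
\item[(b)] If $v$ is a weak or renormalized solution and $v,\Ds v\in\LL^{q_1}$ for some admissible $q_1$, then $v=u$ a.e.
\item[(c)] If $k=1$, then $u$ is a weak solution. For $k\ge2$, $u$ is a weak solution in each of the following cases:
\begin{itemize}
\item $|f(t,x,y,0)|\le g(t,x)+C|y|^p$ with $1\le p<\infty$ and $g\in\LL^q$, and $q\ge2-1/p$;
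\item $\psi_1\in\LL^q$ and $q\ge2$, with no growth condition.
\end{itemize}
\end{enumerate}
\end{thm}

The theorems of \cite{ZZ} are contained in the case $k=1$, $q=2p$, since (H.6) holds in their setting. Our last theorem shows that (\ref{dini}) and the exponents in (c) are optimal.

\begin{thm}\label{T3}
(a) Let $m:(0,T]\to[0,\infty)$ be nonincreasing, and suppose that (\ref{dini}) fails. With $d=k=\ell=1$ and $b=0$, there is a bounded $\sigma=\sigma(t)$ which satisfies (\ref{dens}) and has both of the following properties.
\begin{enumerate}
\item[(i)] For some constant $K$ and some $h\in L^1(\R)$, PDE (\ref{pde}) with $f=K|z|$ has no weak and no renormalized solution.
\item[(ii)] For some $\beta(t,x)$ with $|\beta|\le1$, PDE (\ref{pde}) with $f=\beta z$ and $h=0$ has a nonzero weak solution.
\end{enumerate}
The smooth coefficient $\sigma(t)=e^{-1/(T-t)}$ also has properties (i) and (ii).

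(b) Let $1<p<\infty$, $d=1$, $k=2$ and $b=\sigma=0$. There are a smooth $f=f(y)$ satisfying (H.3) and $|f(y)|\le C|y|^p$, and an $h$ belonging to $L^q_\rho$ for all $q<2-1/p$, such that (\ref{pde}) has no weak solution.
\end{thm}

Optimality refers to the class of all coefficients allowed by the hypotheses. We do not claim that (H.6) is necessary for an individual diffusion, or that $2-1/p$ is optimal among uniformly elliptic ones.

Section 3 treats the flow and the linear equation. Section 4 gives the BSDE estimates and solves the problem for bounded data. Theorems \ref{T1}, \ref{T2} and \ref{T3} are proved in Sections 5, 6 and 7 respectively.

\section{The equivalence of norms and the linear equation}

We use two kinds of weights $\varpi(s,x)$. The first is $\rho^{-1}(x)$. The second, used only when $\sigma$ is bounded, is
\begin{equation}\label{weight}
\varpi(s,x)=\jp{x-\gamma(s)}^{2(\kappa+d)},\qquad\text{where }\dot\gamma=b(s,\gamma).
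\end{equation}
In both cases $|\sigma^*\nabla\varpi|+|(\partial_s+\sL)\varpi|\le C\varpi$, with $C$ independent of $\gamma$. Put
\[
\vartheta^\varpi=\theta+\sigma^*\nabla\log\varpi,\qquad
P_{t,s}g(x)=Eg(X_s^{t,x}),\qquad
P^\varpi_{t,s}g(x)=E\big[\Gamma^{\vartheta^\varpi}_{t,s}g(X_s^{t,x})\big],
\]
where $\vartheta^\varpi$ is evaluated along $X^{t,x}$.

\begin{lem}\label{equiv}
For Borel $g\ge0$,
\begin{equation}\label{eq1}
\int P^\varpi_{t,s}g(x)\,\varpi(t,x)dx\le e^{C(s-t)}\int g(x)\varpi(s,x)dx,
\end{equation}
with $C$ independent of $\gamma$. Moreover,
\begin{equation}\label{eq2}
C^{-1}\|g\|_1\le\tE g(X_s)\le C\|g\|_1 .
\end{equation}
\end{lem}
\pf Suppose first that $b,\sigma$ are smooth in $x$, with bounded derivatives of all positive orders. Then $x\mapsto X_s^{t,x}$ is a diffeomorphism \cite{Ku}. By It\^o's formula and (\ref{divB}), its Jacobian determinant is $J_s=\Gamma^\theta_{t,s}\exp\int_t^s\dv B(r,X_r)dr$. Hence
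\[
J_s\,\varpi(s,X_s)=\varpi(t,x)\,\Gamma_{t,s}^{\vartheta^\varpi}\exp\int_t^s\Big(\dv B+\frac{(\partial_r+\sL)\varpi}{\varpi}+\theta\cdot\sigma^*\nabla\log\varpi\Big)(r,X_r)dr .
\]
The last integrand is bounded. Multiply by $g(X_s)$, integrate in $x$, change variables and take expectations. This gives (\ref{eq1}), and the reverse inequality with $e^{-C(s-t)}$. For $\varpi=\rho^{-1}$ these two inequalities are (\ref{eq2}).

In general, mollify $b,\sigma$ in $x$ to get $b_n,\sigma_n$, $\theta_n$ and $X^n$. The constants above are uniform in $n$, and $X^n\to X$ uniformly in probability. By (\ref{eq2}) for $X^n$ and the Cauchy--Schwarz inequality, $\E|g(X^n_r)|\le C\|g\|_2$. This bound passes to $X$, first for continuous $g$ and then for Borel $g$. Now $\theta_n\to\theta$ in $L^2(0,T;L^2_\rho)$, and $\theta$ can be approximated in that space by bounded continuous functions. It follows that $\theta_n(r,X^n_r)\to\theta(r,X_r)$ in measure. The exponentials $\Gamma$ are bounded in $L^2(\PP)$, so they converge in $L^1(\PP)$. For continuous $g$ with compact support we obtain (\ref{eq2}) in the limit, and (\ref{eq1}) by Fatou's lemma. Inequalities between Radon measures extend to all Borel $g\ge0$. \eop

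The next proposition is the only place where (H.6) is used.

\begin{prop}\label{drift}
Let $q$ be admissible. For each $K$ there is $C_K$ such that
\begin{equation}\label{star}
\E^\beta|g(X_s)|\le C_K\|g\|_q
\end{equation}
for all $t\le s$, all $g\in L^q_\rho$ and all controls with $|\beta|\le K$.
\end{prop}
\pf For $q>1$, use (\ref{eq2}) and H\"older's inequality, since $d\PP^\beta/d\Q$ has all moments.

Let $q=1$ and $t<s$. Replace $m$ by $1+m(\tau)+\frac d2\log^+(1/\tau)$. Then (\ref{dini}) still holds, $m\ge1$, and the density is at most $e^m$. By additivity and monotone convergence, we may assume that $g\ge0$ is bounded and supported in a unit ball with centre $y$. Take the weight (\ref{weight}) with $\gamma(s)=y$, and let $|\cdot|_{a,r}$ be the norm of $L^a(\varpi(r,x)dx)$. Constants below do not depend on $y,t,s$ or $g$.

\emph{One step.} Let $t\le r<r'\le s$, $\tau=r'-r$ and $1<a\le2$. Apply the conditional H\"older inequality, once relative to $\PP$ and once relative to $\PP^{\vartheta^\varpi}$. With the Markov property this gives, for $\phi\ge0$,
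\[
\E^\beta[\phi(X_{r'})\,|\,\sG_r]\le A^a_{r,r'}\phi(X_r),\qquad
A^a_{r,r'}\phi:=e^{C\tau/(a-1)}\min\big\{P_{r,r'}\phi^a,\ P^\varpi_{r,r'}\phi^a\big\}^{1/a}.
\]
By (\ref{eq1}), and by the density bound together with $\varpi\ge1$,
\[
|A^a_{r,r'}\phi|_{a,r}\le e^{C\tau/(a-1)}|\phi|_{a,r'},\qquad
\sup_xA^a_{r,r'}\phi\le e^{C\tau/(a-1)+m(\tau)}|\phi|_{a,r'} .
\]
For $a'\ge a$ we have $1-a/a'\le a'-1$, so interpolation gives
\begin{equation}\label{step}
|A^a_{r,r'}\phi|_{a',r}\le\exp\Big(\frac{C\tau}{a-1}+(a'-1)m(\tau)\Big)|\phi|_{a,r'} .
\end{equation}

\emph{Iteration.} For $j\ge0$ put
\[
\tau_j=2^{-j}(s-t),\qquad r_j=s-\tau_j,\qquad a_j=1+\Big(\frac{\tau_{j+1}}{T\,m(\tau_{j+1})}\Big)^{1/2}.
\]
Then $a_j\le2$ and $a_j\downarrow1$. By the tower property, $\E^\beta[g(X_s)\,|\,\sG_t]\le g_n(x)$, where
\[
g_n=A^{a_1}_{r_0,r_1}A^{a_2}_{r_1,r_2}\cdots A^{a_n}_{r_{n-1},r_n}A^{a_n}_{r_n,s}\,g .
\]
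On $[r_j,r_{j+1}]$ use (\ref{step}) with $a=a_{j+1}$ and $a'=a_j$. The exponent there is at most $C\sqrt{\tau_{j+2}m(\tau_{j+2})}+C\sqrt{\tau_{j+1}m(\tau_{j+1})}$. On $[r_n,s]$ use the $L^{a_n}$ bound, whose exponent is at most $C\sqrt{\tau_{n+1}m(\tau_{n+1})}$. Since $m$ is nonincreasing,
\[
\sum_j\sqrt{\tau_jm(\tau_j)}\le2\int_0^T\sqrt{m(\tau)/\tau}\,d\tau<\infty .
\]
Therefore $|g_n|_{a_0,t}\le C|g|_{a_n,s}$.

\emph{Conclusion.} Linear growth of $b$ gives $\rho(\gamma(t))\ge c\rho(y)$. As $a_0\le2$,
\[
\rho^{-1}(x)\,\varpi(t,x)^{-1/a_0}\le C\rho^{-1}(y)\jp{x-\gamma(t)}^{-d}.
\]
The function $\jp\cdot^{-d}$ is bounded in $L^a(dx)$ uniformly in $a\ge2$. By H\"older's inequality,
\[
\E^\beta g(X_s)\le\int g_n\rho^{-1}dx\le C\rho^{-1}(y)|g|_{a_n,s}.
\]
As $n\to\infty$, the right side tends to $C\rho^{-1}(y)|g|_{1,s}\le C\|g\|_1$. \eop

Write $w_\eps=w*\eta_\eps$ for a standard mollification in $x$. We use Friedrichs' lemma \cite[Lemma II.1]{DL}: if $V$ is a Lipschitz vector field and $w\in L^a_{loc}$, $1\le a<\infty$, then $V\cdot\nabla w_\eps-(V\cdot\nabla w)_\eps\to0$ in $L^a_{loc}$. The commutator is locally bounded by $C$ times a local $L^a$ norm of $w$. One consequence is the chain rule $\Ds\phi(w)=\nabla\phi(w)\Ds w$, for $w,\Ds w\in\LL^1$ and $\phi\in C^1$ with bounded gradient.

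\begin{lem}\label{ito}
Let $w$ be a weak solution of (\ref{lin}).

(a) $w$ has a version in $C([0,T];L^1_\rho)$. For every $t$, the process $w(s,X_s)$ has a continuous version $Y$, the process $Z_s=\Ds w(s,X_s)$ satisfies $\int_t^T|Z_s|^2ds<\infty$ a.s., and
\begin{align}
Y_s&=w_T(X_T)+\int_s^TF(r,X_r)dr-\int_s^TZ_rdW_r,\label{i1}\\
Y_s&=\tE_s\Big[w_T(X_T)+\int_s^T(F-\Ds w\,\vartheta)(r,X_r)dr\Big].\label{i2}
\end{align}

(b) Suppose also that $w$ is bounded and $\Ds w\in L^2(0,T;L^2_\rho)$. For $\phi\in C_c^\infty(\R^k)$, the function $\phi(w)$ is a weak solution with data $(\phi(w_T),F^\phi)$, where $F^\phi$ is given by (\ref{Fphi}) with $w$ in place of $u$.
\end{lem}
\pf The function $w_\eps$ is smooth in $x$ and, after modification on a null set of times, absolutely continuous in $t$. It satisfies $w_\eps(T)=(w_T)_\eps$ and
\begin{equation}\label{moll}
\partial_tw_\eps+\sL w_\eps+F_\eps=\mathscr R_\eps,\qquad\mathscr R_\eps:=\sL w_\eps-(\sL w)_\eps .
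\end{equation}
We claim that $\mathscr R_\eps\to0$ in $L^1_{loc}([0,T]\times\R^d)$. Friedrichs' lemma handles $b$. So it suffices to take $b=0$ and a single column $V$ of $\sigma$, at a fixed time. Write $Vw=V\cdot\nabla w$, $\theta=\dv V$ and $c_V=\operatorname{tr}[(\nabla V)^2]-\theta^2$. Fix $x$ and put
\[
\varphi(y)=\eta_\eps(x-y),\qquad\Delta(y)=V(x)-V(y),\qquad U=2\Delta+V .
\]
All derivatives below are in $y$. Since $\nabla U=-\nabla V$,
\[
V(x)^*\nabla^2\varphi\,V(x)=\Delta^*\nabla^2\varphi\,\Delta+V(U\cdot\nabla\varphi)+((V\cdot\nabla)V)\cdot\nabla\varphi .
\]
The integral of the left side against $w$ is $2\sL w_\eps(x)$. We have $\int w\,V\chi=-\int(Vw+\theta w)\chi$ for Lipschitz $\chi$ of compact support. Also, by definition,
\[
2(\sL w,\varphi)=\int\big[-(Vw+\theta w)V\varphi-2\theta\varphi\,Vw+c_Vw\varphi+w\,((V\cdot\nabla)V)\cdot\nabla\varphi\big]dy .
\]
Subtracting,
\[
2\mathscr R_\eps(x)=\int\big[w\,\Delta^*\nabla^2\varphi\,\Delta-2(Vw+\theta w)\,\Delta\cdot\nabla\varphi+(2\theta\,Vw-c_Vw)\varphi\big]dy .
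\]
Since $|\Delta|\le C\eps$ on the support of $\varphi$, the integrand is at most $C\eps^{-d}(|w|+|Vw|)1_{\{|x-y|\le\eps\}}$. So $\mathscr R_\eps$ is locally bounded in $L^1$ by a local $L^1$ norm of $|w|+|Vw|$, uniformly in $\eps$. It tends to zero for smooth $w$, and smooth functions are dense for these norms by Friedrichs' lemma. Dominated convergence in time proves the claim.

For (b), apply the classical chain rule to (\ref{moll}) and let $\eps\to0$. The quadratic term converges because $\Ds w_\eps\to\Ds w$ in $L^2_{loc}$.

For (a), let $\chi_n=\chi(\cdot/n)$, where $\chi\in C_c^\infty$ equals $1$ on the unit ball. Then $|\sL\chi_n|+|\sigma^*\nabla\chi_n|\le C1_{\{|x|\ge n\}}$. If $\eps_n\to0$ fast enough, $w^n=\chi_nw_{\eps_n}$ solves (\ref{lin}) with data $(w^n_T,F^n)$ such that
\[
(w^n,\Ds w^n,F^n)\to(w,\Ds w,F)\ \text{ in }\LL^1,\qquad w^n_T\to w_T\ \text{ in }L^1_\rho .
\]
It\^o's formula gives (\ref{i1}) and (\ref{i2}) for $w^n$. By (\ref{i2}) at $s=t$ and (\ref{eq2}), $(w^n)$ is Cauchy in $C([0,T];L^1_\rho)$. By (\ref{i2}) and Doob's maximal inequality, $w^n(s,X_s)$ converges uniformly in probability. By (\ref{i1}), so do the stochastic integrals. Their integrands are therefore Cauchy in $L^2(t,T)$ in probability, and (\ref{eq2}) identifies the limit as $Z$. Now pass to the limit in (\ref{i1}) and (\ref{i2}). \eop

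\section{The a priori estimates and the equation with bounded data}

Consider a continuous process $Y$ such that
\begin{equation}\label{ab}
dY_s=-F_sds+Z_sdW_s,\qquad Y_s\cdot F_s\le|Y_s|\big(g_s+L|Y_s|+L|Z_s|\big),\qquad g\ge0 .
\end{equation}
By (H.3) and (H.4), solutions of (\ref{bsde}), and differences of two solutions, have this form. Under $\Q$ the process $\tilde W=W-\int\vartheta\,ds$ is a Brownian motion. Relation (\ref{ab}) then holds with $\tilde W$, $\tilde F=F-Z\vartheta$ and $\tilde L=L+\sup|\vartheta|$ in place of $W,F,L$.

We quote \cite[Proposition 3.2]{BDHPS}. If $q>1$, (\ref{ab}) holds and $\E\sup_s|Y_s|^q<\infty$, then
\begin{equation}\label{bd}
\E\Big[\sup_s|Y_s|^q+\Big(\int_t^T|Z_s|^2ds\Big)^{q/2}\Big]\le C\,\E\Big[|Y_T|^q+\Big(\int_t^Tg_sds\Big)^q\Big].
\end{equation}
Its proof uses only It\^o's formula and the Burkholder--Davis--Gundy inequality, so it also holds under $\Q$.

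\begin{lem}\label{max}
Assume (\ref{ab}), with $Y$ of class (D) under every $\PP^\beta$. If $|Y_T|+\int_t^Tg_sds\le N$ for a constant $N\ge0$, then $|Y|\le e^{(L+L^2)T}N$.
\end{lem}
\pf Let $S=(|Y|^2+\eps^2)^{1/2}$ and $\xi=Z^*Y/S$. Then
\[
dS=\Big(-\frac{Y\cdot F}S+\frac{|Z|^2-|\xi|^2}{2S}\Big)ds+\xi\cdot dW,\qquad
L|Z|\le L|\xi|+\frac{|Z|^2-|\xi|^2}{2S}+\frac{L^2}2S .
\]
With $\Lambda=L+L^2$ we get $dS\ge-(g+\Lambda S+L|\xi|)ds+\xi\cdot dW$. Take $\beta=L\xi/|\xi|$, with $\beta=0$ where $\xi=0$. Under $\PP^\beta$, the process $e^{\Lambda s}S_s+\int_t^se^{\Lambda r}g_rdr$ is a local submartingale of class (D), hence a submartingale. Thus $S\le e^{\Lambda T}(N+\eps)$. \eop

\begin{lem}\label{bell}
Assume (\ref{ab}), with $Y$ and $g$ bounded. There are $C$ and $K$, depending only on $\tilde L$ and $T$, such that
\[
\sup_s\tE|Y_s|+\sup_{\lambda>0}\lambda\,\Q\big(\sup_s|Y_s|>\lambda\big)+\tE\int_t^T|Z_s|ds\le C\sup_{|\beta|\le K}\E^\beta\Big[|Y_T|+\int_t^Tg_sds\Big].
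\]
\end{lem}
\pf Put $\Lambda=2\tilde L+2\tilde L^2$. Let $(\bar Y,\bar Z)$ solve the scalar equation
\[
d\bar Y=-\bar F\,ds+\bar Z\,d\tilde W,\qquad\bar F=g+\Lambda\bar Y+2\tilde L|\bar Z|,\qquad\bar Y_T=|Y_T|+\eps .
\]
Written in terms of $W$, this is a Lipschitz BSDE in a filtration with the martingale representation property, so it is solvable \cite{PP1}. For $\beta=\vartheta+2\tilde L\bar Z^*/|\bar Z|$ (with $0/0=0$),
\begin{equation}\label{barY}
\bar Y_s=\E^\beta\Big[e^{\Lambda(T-s)}\bar Y_T+\int_s^Te^{\Lambda(r-s)}g_rdr\,\Big|\,\sG_s\Big].
\end{equation}
Thus $\bar Y$ is bounded, $\bar Y\ge\eps$, and $\bar Y$ is a $\Q$-supermartingale.

Let $e=Y/\bar Y$ and $D=Z-e\bar Z$. By It\^o's formula, the drift of $\Psi=|Y|^2/\bar Y$ under $\Q$ is
\[
-2e\cdot\tilde F+|e|^2\bar F+|D|^2/\bar Y .
\]
Since $|Z|\le|e||\bar Z|+|D|$,
\[
2e\cdot\tilde F\le2|e|g+2\tilde L|e|^2(\bar Y+|\bar Z|)+2\tilde L|e||D|
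\le2|e|g+|e|^2\big(\Lambda\bar Y+2\tilde L|\bar Z|\big)+\frac{|D|^2}{2\bar Y}.
\]
So the drift is at least $(|e|^2-2|e|)g+|D|^2/(2\bar Y)\ge-g+|D|^2/(2\bar Y)$. As $\Psi$ is bounded and $\Psi_T\le|Y_T|$, localization gives
\[
\Psi_s+\tE_s\int_s^T\frac{|D|^2}{2\bar Y}dr\le\tE_s\Big[|Y_T|+\int_s^Tg\,dr\Big]\le\bar Y_s .
\]
Hence $|Y|\le\bar Y$, and the first two terms in the lemma are each at most $\tE\bar Y_t$. Moreover $|e|\le1$, so
\[
|Z|\le|\bar Z|+\frac{|D|^2}{2\bar Y}+\frac{\bar Y}2\le\bar F+\frac{|D|^2}{2\bar Y}.
\]
Since $\tE\int_t^T\bar F\,ds\le\tE\bar Y_t$, we obtain $\tE\int_t^T|Z|ds\le2\tE\bar Y_t$. Finally $\Q=\PP^\beta$ on $\sG_t$. Use (\ref{barY}) and let $\eps\to0$. \eop

For $v$ with $v,\Ds v\in\LL^1$, put
\[
\zeta[v]=\jp{h(X_T)}+\int_t^T\big(|f_0|+\tilde L|v|+\tilde L|\Ds v|\big)(s,X_s)ds .
\]

\begin{lem}\label{classD}
Assume (H.1) with $q$ admissible, and let $v,\Ds v\in\LL^{q_1}$ with $q_1$ admissible. If $Y$ is continuous and adapted and $|Y_s|\le\tE_s\zeta[v]$ for all $s$, then $Y$ is of class (D) under every $\PP^\beta$.
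\end{lem}
\pf Truncate the four functions in $\zeta[v]$ at height $N$. By (\ref{star}), $\zeta[v]\le C_N+\zeta_N$, where $C_N$ is a constant, $\zeta_N\ge0$, and $\sup_{|\beta|\le K}\E^\beta\zeta_N\to0$ for every $K$. Given a control $\beta$ and a stopping time $\tau$, let $\beta'$ equal $\beta$ up to $\tau$ and $\vartheta$ afterwards. Then
\[
\E^\beta(|Y_\tau|-C_N)^+\le\E^\beta\tE_\tau\zeta_N=\E^{\beta'}\zeta_N ,
\]
which tends to $0$ uniformly in $\tau$. \eop

Let $\mathcal H$ be the Hilbert space of functions $w$ with $w,\Ds w\in L^2(0,T;L^2_\rho)$. Let $\Pi_R$ be the projection onto the ball of radius $R$.

\begin{prop}\label{bounded}
Assume (H.2)--(H.5), with $h$ and $f_0$ bounded. Then (\ref{pde}) has a bounded weak solution in $\mathcal H$.
\end{prop}
\pf \emph{Step 1: the linear equation.} Let $w_T\in L^2_\rho$ and $F\in L^2(0,T;L^2_\rho)$, and work with one component. For $w\in\mathcal H$ and $\varphi\in C_c^\infty((0,T]\times\R^d)$, put
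\[
\mathcal E(w,\varphi)=\int_0^T\Big[\int w(\partial_t\varphi+\lambda\varphi)\rho^{-1}dx-(\sL w,\varphi\rho^{-1})\Big]dt .
\]
We have $\int\varphi\dv(B\varphi\rho^{-1})=\frac12\int\varphi^2\dv(B\rho^{-1})$ and $|\dv(B\rho^{-1})|\le C\rho^{-1}$. So for large $\lambda$,
\[
\mathcal E(\varphi,\varphi)\ge\tfrac14\big(\|\varphi\|_{\mathcal H}^2+\|\varphi(T)\|_2^2\big).
\]
Also $\mathcal E(\cdot,\varphi)$ is continuous on $\mathcal H$. By Lions' theorem \cite[Chapter III, Theorem 1.1]{Li}, every linear functional of $\varphi$ that is continuous for the norm on the right equals $\mathcal E(w,\cdot)$ for some $w\in\mathcal H$. This solves (\ref{lin}) with $\sL-\lambda$ in place of $\sL$. Multiplication by $e^{\lambda(T-t)}$ removes $\lambda$.

\emph{Step 2: Lipschitz $f$.} Take $t=0$. Let $w,w'\in\mathcal H$ solve (\ref{lin}) with the same terminal value and with sources $F,F'\in L^2(0,T;L^2_\rho)$. Apply Lemma \ref{ito}, and It\^o's formula to $e^{\lambda s}|Y-Y'|^2$. For large $\lambda$,
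\[
\tE\int_0^Te^{\lambda s}\big(|Y-Y'|^2+|Z-Z'|^2\big)ds\le\frac C\lambda\,\tE\int_0^Te^{\lambda s}|F-F'|^2(s,X_s)ds .
\]
By (\ref{eq2}), the left side is the square of an equivalent norm on $\mathcal H$. So if $f$ is Lipschitz in $(y,z)$, the contraction principle gives a weak solution in $\mathcal H$.

\emph{Step 3: monotone $f$.} Put $R=e^{(L+L^2)T}(\sup|h|+T\sup|f_0|)$. Let $f^n$ be the mollification of $f$ in $y$ at scale $1/n$, and set
\[
\hat f_n(y,z)=1_{\{\psi_{R+1}\le n\}}\big[f^n(\Pi_Ry,\Pi_nz)-f^n(0,\Pi_nz)+f(0,\Pi_nz)\big].
\]
This function is Lipschitz in $(y,z)$. Since $f^n$ satisfies (H.3) and $\Pi_Ry$ is a nonnegative multiple of $y$,
\[
y\cdot\hat f_n(y,z)\le|y|(|f_0|+L|y|+L|z|).
\]
Let $u_n$ be the solution given by Step 2. By Lemmas \ref{ito} and \ref{max} and (\ref{eq2}), $|u_n|\le R$. By (\ref{bd}) under $\Q$, $(u_n)$ is bounded in $\mathcal H$.

Let $\omega_n=|\hat f_n-f|(\cdot,\cdot,u_n,\Ds u_n)$. It is at most $4(\psi_{R+1}+L|\Ds u_n|)$, hence uniformly integrable. For a.a. $(t,x)$, $\hat f_n\to f$ uniformly on $\{|y|\le R,\ |z|\le M\}$ for each $M$. Thus $\omega_n\to0$ in measure, and so in $\LL^1$. By (H.3) and (H.4), with $\delta u=u_n-u_{n'}$,
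\[
\delta u\cdot\big(\hat f_n(u_n,\Ds u_n)-\hat f_{n'}(u_{n'},\Ds u_{n'})\big)\le L|\delta u|^2+L|\delta u||\Ds\delta u|+2R(\omega_n+\omega_{n'}).
\]
It\^o's formula, as in Step 2, shows that $(u_n)$ converges in $\mathcal H$ to some $u$. By Vitali's theorem, $\hat f_n(u_n,\Ds u_n)\to f(u,\Ds u)$ in $\LL^1$. Hence $u$ is a weak solution, and $|u|\le R$. \eop

\section{The strong convergence and the limiting BSDE}

Assume (H.1)--(H.5) with $q$ admissible. Let $u_n$ be the solution from Proposition \ref{bounded} for
\[
h_n=\Pi_nh,\qquad f_n=f-f_0+\Pi_nf_0 .
\]
For fixed $t$, let $(Y^n,Z^n)$ be the processes attached to $u_n$ by Lemma \ref{ito}.

\begin{lem}\label{conv}
There is a function $u$ such that $u_n\to u$ in $C([0,T];L^q_\rho)$ and $\Ds u_n\to\Ds u$ in $L^{q\wedge2}(0,T;L^{q\wedge2}_\rho)$. For each $t$ there is a pair $(Y,Z)$ satisfying (\ref{bsde}) and (\ref{rep}), with
\begin{equation}\label{ucp}
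\sup_s|Y^n_s-Y_s|+\int_t^T|Z^n_s-Z_s|^2ds\to0\quad\text{in probability}.
\end{equation}
\end{lem}
\pf The difference $Y^n-Y^{n'}$ is bounded and satisfies (\ref{ab}) with $g_s=|\Pi_nf_0-\Pi_{n'}f_0|(s,X_s)$. By Lemma \ref{bell} and (\ref{star}), the three quantities in that lemma are at most
\[
C\big(\|h_n-h_{n'}\|_q+\|\Pi_nf_0-\Pi_{n'}f_0\|_{\LL^q}\big),
\]
uniformly in $t$. This bound tends to $0$. By (\ref{eq2}), $u_n$ converges in $C([0,T];L^1_\rho)$ to some $u$, and $\Ds u_n\to\Ds u$ in $\LL^1$. Also $Y^n$ converges uniformly in probability to a continuous process $Y$. Defining $Z_s=\Ds u(s,X_s)$, we have (\ref{rep}).

If $q>1$, apply (\ref{bd}) under $\Q$ to the differences, and use (\ref{eq2}) and Minkowski's inequality. This gives convergence in the stated spaces. Here $u_n\in C([0,T];L^q_\rho)$, because $u_n$ is bounded.

Along a subsequence, $Y^n\to Y$ uniformly and $Z^n\to Z$ in $L^1(t,T)$, almost surely. On almost every path the $Y^n$ are then bounded by some $R$, and $\int_t^T\psi_R(s,X_s)ds<\infty$ by (H.2) and (\ref{eq2}). By (H.4) and dominated convergence,
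\[
\int_t^T|f_n(s,X_s,Y^n_s,Z^n_s)-f(s,X_s,Y_s,Z_s)|ds\to0 .
\]
The argument applies to any subsequence, so this convergence holds in probability for the whole sequence. The stochastic integrals $\int Z^ndW$ therefore converge uniformly in probability. This gives (\ref{ucp}), and (\ref{bsde}) follows. \eop

\noindent{\em Proof of Theorem \ref{T1}}. The function $\jp y$ is convex, with gradient $y/\jp y$. It\^o's formula under $\Q$ therefore gives $\jp{Y^n_s}\le\tE_s\zeta[u_n]$. Since $\zeta[u_n]\to\zeta[u]$ in $L^1(\Q)$, we get $|Y_s|\le\tE_s\zeta[u]$. The exponent $q\wedge2$ is admissible, so Lemma \ref{classD} shows that $(Y,Z)$ is a solution in the sense of Definition \ref{defbsde}.

The difference of two solutions satisfies (\ref{ab}) with $g=0$ and terminal value $0$. By Lemma \ref{max} the two $Y$ components agree, and then so do the $Z$ components.

The estimates follow from Lemma \ref{bell}, (\ref{star}), (\ref{bd}) and (\ref{eq2}) for $(Y^n,Z^n)$, and Fatou's lemma. Under (H.6), (\ref{star}) with exponent $1$ and $\beta=0$ gives $\E|g(X_s)|^q\le C\|g\|_q^q$. So (\ref{bd}) can then be applied under $\PP$ as well. \eop

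\section{The PDEs}

We keep the notation of Section 5 and take $t=0$.

\medskip
\noindent{\em Proof of Theorem \ref{T2}(a)}. In view of Lemma \ref{conv}, it remains to show that $u$ is a renormalized solution.

Let $\Phi_N(y)=(N^2+|y|^2)^{1/2}-N$. This function is convex and nonnegative, and $\frac12\nabla^2\Phi_N\ge\frac1{6N}I$ on $\{|y|<N\}$. Put $A^n_s=\int_0^s1_{\{|Y^n_r|<N\}}|Z^n_r|^2dr$. For a stopping time $\tau\le T$, It\^o's formula gives
\begin{equation}\label{energy}
\frac{\tE[A^n_T-A^n_\tau]}{6N}\le\tE\Big[1_{\{\tau<T\}}\Big(\Phi_N(Y^n_T)+\int_\tau^T|\nabla\Phi_N(Y^n)|\big(|f_0|+\tilde L|Y^n|+\tilde L|Z^n|\big)ds\Big)\Big].
\end{equation}
We have $\Phi_N(y)\le|y|$ and $|\nabla\Phi_N|\le1$, and both functions tend to $0$ pointwise as $N\to\infty$. Take $\tau=0$, let $n\to\infty$ using Fatou's lemma, and then let $N\to\infty$ by dominated convergence. With (\ref{eq2}), this proves (\ref{tail}).

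Next fix $N$ and use Garsia's stopping argument. Taking $\tau=\inf\{s:A^n_s\ge\lambda\}\wedge T$ in (\ref{energy}), we get
\[
\tE(A^n_T-\lambda)^+\le6N\,\tE\big[\zeta[u_n]\,1_{\{A^n_T\ge\lambda\}}\big].
\]
The variables $\zeta[u_n]$ converge in $L^1(\Q)$, and $\Q(A_T^n\ge\lambda)\le C_N/\lambda$ by (\ref{energy}). So $(A^n_T)_n$ is uniformly integrable.

Let $\phi\in C_c^\infty(\{|y|<N\})$. By Lemma \ref{ito}(b), $\phi(u_n)$ is a weak solution of (\ref{lin}) with the source (\ref{Fphi}) formed from $u_n$ and $f_n$. The first term of this source is at most $C(\psi_N+|f_0|+L|\Ds u_n|)$ and converges in measure, so it converges in $\LL^1$. The second term, evaluated along $X$, converges in $L^1(0,T)$ in probability by (\ref{ucp}), and its $L^1(0,T)$ norm is at most $CA^n_T$. It therefore converges in $L^1(ds\otimes\Q)$, and hence in $\LL^1$ by (\ref{eq2}). Finally, $\phi(u_n)$ and $\Ds\phi(u_n)$ converge in $\LL^1$. We can now pass to the limit in the weak formulation. \eop

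Below, $\phi_N(y)=y\,\chi_0(y/N)$, where $\chi_0\in C_c^\infty(\{|y|<2\})$ equals $1$ on the unit ball.

\medskip
\noindent{\em Proof of Theorem \ref{T2}(b)}. We construct a continuous process $Y'$, equal to $v(s,X_s)$ a.e., such that $Y'$ and $Z'_s=\Ds v(s,X_s)$ satisfy (\ref{bsde}) and
\begin{equation}\label{dom}
\jp{Y'_s}\le\tE_s\zeta[v].
\end{equation}
Lemma \ref{classD} and Theorem \ref{T1} then give $Y'=Y$, and (\ref{eq2}) gives $v=u$ a.e.

If $v$ is a weak solution, Lemma \ref{ito} provides $Y'$, which is of class (D) under $\Q$ by (\ref{i2}). It\^o's formula for $\jp{Y'}$ and localization give (\ref{dom}).

Let $v$ be a renormalized solution. Choose a smooth concave nondecreasing function $\chi$ with $\chi(a)=a$ for $a\le1$ and $\chi$ constant for $a\ge2$. Put $\Theta_N(y)=N\chi(\jp y/N)$. Up to an additive constant, $\Theta_N\in C_c^\infty$. Its gradient is a nonnegative multiple of $y$ of length at most $1$, and
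\[
\nabla^2\Theta_N\ge-CN^{-1}1_{\{|y|<2N\}}I .
\]
By (\ref{i2}), the continuous version $S^N$ of $\Theta_N(v(s,X_s))$ satisfies
\[
S^N_s\le\tE_s\zeta[v]+\tE_s\delta_N,\qquad
\delta_N=\frac CN\int_0^T\big(1_{\{|v|<2N\}}|\Ds v|^2\big)(r,X_r)dr .
\]
By (\ref{tail}) and (\ref{eq2}), $\tE\delta_N\to0$. By Doob's inequality, $\sup_s\tE_s\delta_N\to0$ in probability, and the events $\Omega_N=\{\sup_sS^N_s<N\}$ have probability tending to $1$.

On $\Omega_N$ we have $\jp{h(X_T)}<N$ and $\jp{v(s,X_s)}<N$ for a.a. $s$. Apply Lemma \ref{ito} to $\phi_N(v)$. On $\Omega_N$, the resulting continuous process equals $v(s,X_s)$ for a.a. $s$. Its terminal value, drift and integrand there are $h(X_T)$, $f(s,X_s,v(s,X_s),Z'_s)$ and $Z'$. These processes agree on the intersections of the $\Omega_N$, so they converge uniformly in probability to a continuous adapted process $Y'$. By locality of the stochastic integral, $(Y',Z')$ satisfies (\ref{bsde}). On $\Omega_N$ we have $\jp{Y'}=S^N$, and (\ref{dom}) follows as $N\to\infty$. \eop

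\noindent{\em Proof of Theorem \ref{T2}(c)}. Since $|\nabla\phi_N|\le C$ and $|\nabla^2\phi_N|\le CN^{-1}1_{\{|y|<2N\}}$, letting $N\to\infty$ and using (\ref{tail}) shows the following:
\begin{equation}\label{rw}
\text{a renormalized solution $v$ with $f(\cdot,\cdot,v,\Ds v)\in\LL^1$ is a weak solution.}
\end{equation}
By (H.4) and (\ref{eq2}), it therefore suffices to prove that $\tE\int_0^T|f(Y,0)|ds<\infty$.

For $k=1$ we use the Brezis--Strauss argument \cite{BS}. The function $\hat f(y)=f(y,0)-f_0-Ly$ satisfies $\operatorname{sgn}(y)\hat f(y)=-|\hat f(y)|$. Tanaka's formula under $\Q$ gives
\[
d|Y|\ge\big(|\hat f(Y)|-|f_0|-L|Y|-\tilde L|Z|\big)ds+\operatorname{sgn}(Y)Z\,d\tilde W .
\]
Since $Y$ is of class (D), $\tE\int_0^T|\hat f(Y)|ds\le\tE\zeta[u]<\infty$, which is enough.

Let $k\ge2$. The case $p=1$ is immediate. In the second case of (c), put $p=\infty$ and $g=\psi_1$. Let $q_0=2-1/p$, so that $1<q_0\le q$, and let $a=\jp y^{1/p}$. In both cases $|f(y',0)|\le g+C\jp y$ when $|y'|\le a$.

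If $f(y,0)\ne0$, apply (H.3) with $y'=-a\,f(y,0)/|f(y,0)|$. For fixed $a$ this is a standard device for monotone operators \cite{PR}; here $a$ grows with $y$. Since $|y-y'|\le2\jp y$,
\[
a|f(y,0)|\le-y\cdot f(y,0)+2\jp y(g+C\jp y)+4L\jp y^2 .
\]
Dividing by $a=\jp y^{2-q_0}$, we get, for all $y$,
\[
|f(y,0)|\le-\jp y^{q_0-2}\,y\cdot f(y,0)+C\big(\jp y^{q_0-1}g+\jp y^{q_0}\big).
\]
The first term on the right is $-q_0^{-1}\nabla(\jp y^{q_0})\cdot f(y,0)$. Apply It\^o's formula to the convex function $\jp y^{q_0}$ and localize. With $Y^\#=\sup_s\jp{Y_s}$,
\[
\tE\int_0^T|f(Y,0)|ds\le C\,\tE\Big[(Y^\#)^{q_0}+(Y^\#)^{q_0-1}\int_0^T\big(g(s,X_s)+|Z_s|\big)ds\Big].
\]
This is finite by (\ref{Lq}), (\ref{eq2}) and H\"older's inequality. \eop

\section{The counterexamples}

Let $d=k=\ell=1$ and $b=0$. Let $\sigma:[0,T)\to(0,1]$ be nonincreasing and locally Lipschitz, and put
\[
\Sigma(t)=\int_t^T\sigma(s)^2ds,\qquad I(t)=\int_0^t\frac{\sigma(s)}{\sqrt{\Sigma(s)}}ds .
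\]

\begin{prop}\label{bad}
If $I(T)=\infty$, then $\sigma$ has properties (i) and (ii) of Theorem \ref{T3}.
\end{prop}
\pf Let $\beta(t,x)=-\tanh(x/\sqrt{\Sigma(t)})$, and let $G_a$ be the centred Gaussian density of variance $a$. For $r<T$, let $U_r$ be the bounded solution of
\begin{equation}\label{Ur}
\partial_tU+\tfrac12\sigma^2U_{xx}+\sigma\beta U_x=0\ \text{ on }[0,r]\times\R,\qquad U(r)=G_{2\Sigma(r)} .
\end{equation}
This equation is uniformly parabolic on $[0,r]$. Its solution is classical and positive, and has Gaussian decay together with its derivatives \cite{Fr}.

\emph{Growth of the mass.} Put $M=\int U_r\,dx$ and $S=\int x^2U_r\,dx$. Integrating by parts and using $|(x^2\beta)_x|\le3|x|$, we get
\[
-M'=\frac\sigma{\sqrt\Sigma}\int\frac{U_r\,dx}{\cosh^2(x/\sqrt\Sigma)}\ge0,\qquad-S'\le\sigma^2M+3\sigma\sqrt{SM}.
\]
So $\lambda=S/M$ satisfies $-\lambda'\le\sigma^2+3\sigma\sqrt\lambda\le\frac{13}4\sigma^2+\lambda$, with $\lambda(r)=2\Sigma(r)$. By Gronwall's inequality,
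\begin{equation}\label{second}
S(t)\le4e^T\Sigma(t)M(t).
\end{equation}
Hence at least half of the mass lies in $\{x^2\le8e^T\Sigma(t)\}$. It follows that $-M'\ge cI'M$, with $c>0$ independent of $r$. Writing $M_r$ for $M$,
\begin{equation}\label{mass}
M_r(t)\ge e^{c(I(s)-I(t))}M_r(s)\quad(t\le s\le r),\qquad M_r(r)=1 .
\end{equation}

\emph{Proof of (i).} By (\ref{second}) and (\ref{mass}), $\|U_r(0)\|_1\to\infty$ as $r\to T$. Choose $r_n$ with $\|U_{r_n}(0)\|_1\ge4^n$, and put
\[
h=\sum_n2^{-n}G_{\Sigma(r_n)}\in L^1(\R),\qquad K=1+\sup|\vartheta| .
\]
By (\ref{rw}), a renormalized solution for $f=K|z|$ is a weak solution. Suppose that $u$ is a weak solution, and let $Y$ be given by Lemma \ref{ito}. By (\ref{i2}), $Y\ge0$. By (\ref{i1}), $Y$ is a nonnegative local supermartingale, hence a supermartingale, under every control bounded by $1$. Use the control $\beta(s,X_s)$ up to time $r_n$ and $0$ afterwards. Since $G_a*G_a=G_{2a}$, the Feynman--Kac formula gives $u(0,\cdot)\ge2^{-n}U_{r_n}(0,\cdot)$. Thus $\|u(0)\|_1\ge2^n$ for all $n$, contradicting Lemma \ref{ito}(a).

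\emph{Proof of (ii).} Let $V_r=U_r/M_r(0)$. By (\ref{mass}), $\int V_r(t,x)dx\le e^{-cI(t)}$. By interior parabolic estimates, a subsequence converges as $r\to T$, locally uniformly on $[0,T)\times\R$ together with the derivatives in (\ref{Ur}). The limit $V\ge0$ solves the equation in (\ref{Ur}) on $[0,T)\times\R$. By (\ref{second}), $\int V(0,x)dx=1$. Also $\int V(t,x)dx\le e^{-cI(t)}\to0$ as $t\to T$.

It remains to show that $\sigma V_x$ is integrable. Given $t$, choose $t'>t$ with $\Sigma(t')=\Sigma(t)/2$, and let $r>t'$. On $[t,t']$ use the variables $\upsilon=\Sigma(s)/\Sigma(t)\in[\frac12,1]$ and $\xi=x/\sqrt{\Sigma(t)}$. The equation becomes
\[
\partial_\upsilon V_r=\tfrac12\partial_\xi^2V_r+\tilde\beta\,\partial_\xi V_r,\qquad|\tilde\beta|\le\sqrt{\Sigma(t)}/\sigma(s)\le\sqrt{2T},
\]
because $\Sigma(s)\le T\sigma(s)^2$. Duhamel's formula and the singular Gronwall inequality bound the $L^1$ norm of $\partial_\xi V_r$ at $\upsilon=1$ by $C$ times that of $V_r$ at $\upsilon=\frac12$. Returning to $x$ and letting $r\to T$,
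\[
\int|V_x(t,x)|dx\le C\,\Sigma(t)^{-1/2}e^{-cI(t)} .
\]
Hence $\int_0^T\!\int\sigma|V_x|\,dx\,dt\le C\int_0^TI'e^{-cI}dt<\infty$. So $V$ is a nonzero weak solution with $f=\beta z$ and $h=0$. \eop

\noindent{\em Proof of Theorem \ref{T3}(a)}. Put $\tau_j=2^{-j}T$ and $m_j=m(\tau_j)$. Since (\ref{dini}) fails, $\sum_j\sqrt{\tau_jm_j}=\infty$. Let $\mu$ be affine on each interval $[\tau_{j+1},\tau_j]$, with $\mu(\tau_j)=m_{\max(j-2,0)}$. Set $\sigma(t)=e^{-\mu(T-t)}$.

The function $\mu$ is nonincreasing and $\mu(\tau/2)\le m(\tau)$. For $s-t=\tau$ we therefore have
\[
\int_t^s\sigma^2dr\ge\int_0^\tau e^{-2\mu(r)}dr\ge\frac\tau2e^{-2m(\tau)} .
\]
Since $X_s^{t,x}$ is Gaussian with variance $\int_t^s\sigma^2dr$, (\ref{dens}) holds.

Let $\Delta_j=\mu(\tau_{j+1})-\mu(\tau_j)$. If $\Delta_j>0$ and $T-t\in[\frac32\tau_{j+1},\tau_j]$, splitting the integral at $\tau_{j+1}$ gives
\[
\Sigma(t)=\int_0^{T-t}e^{-2\mu(r)}dr\le\sigma(t)^2\Big(\frac{\tau_{j+1}}{2\Delta_j}+\tau_{j+1}e^{-\Delta_j}\Big)\le\sigma(t)^2\,\frac{3\tau_{j+1}}{2\Delta_j}.
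\]
Thus $I(T)\ge c\sum_j\sqrt{\tau_j\Delta_j}$. On the other hand $\sqrt{m_j}\le\sqrt{m_0}+\sum_{i\le j+1}\sqrt{\Delta_i}$, so
\[
\sum_j\sqrt{\tau_jm_j}\le C+C\sum_i\sqrt{\tau_i\Delta_i}.
\]
Hence $I(T)=\infty$, and Proposition \ref{bad} applies.

For $\sigma(t)=e^{-1/(T-t)}$ we have $\Sigma(t)\le\frac12(T-t)^2\sigma(t)^2$, so again $I(T)=\infty$. \eop

\begin{rmk}\rm
Existence in $L^1_\rho$ also fails for time-independent $C_b^\infty$ coefficients. So at $q=1$ ellipticity cannot simply be deleted from the hypotheses of \cite{ZZ}. Take $d=2$, $b=(1,0)$ and $\sigma=(0,\varsigma(x_1))^*$, where $\varsigma(r)=e^{-1/(T-r)}1_{\{r<T\}}$. Define $\Sigma$, $I$ and $U_r$ from $\varsigma$. Choose $a\ge0$, integrable and supported in $[T/2,T]$, with $\int a\,e^{cI}dr=\infty$. Let $h=a(x_1)G_{2\Sigma(x_1)}(x_2)$ and $f=K|z|$ with $K=1+\sup|\vartheta|$. The supermartingale argument above shows that a weak solution satisfies $u(t,x)\ge a(r)U_r(x_1,x_2)$ a.e., where $r=x_1+T-t\in(T/2,T)$ and $0\le x_1\le T/2$. By (\ref{second}) and (\ref{mass}), this contradicts $u\in\LL^1$.
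\end{rmk}

\noindent{\em Proof of Theorem \ref{T3}(b)}. Choose smooth nondecreasing functions $a,\lambda:[0,\infty)\to[0,1]$ such that $a=0$ on $[0,1]$, $a'>0$ on $[\frac32,2]$, $\lambda=0$ on $[0,\frac32]$ and $\lambda=1$ on $[2,\infty)$. With $y^\perp=(-y_2,y_1)$, put
\[
\alpha(y)=a(|y|)\frac y{|y|}+c\,\lambda(|y|)\,y^\perp .
\]
The derivative of the first term is symmetric, with eigenvalues $a'(|y|)$ and $a(|y|)/|y|$. These are nonnegative, and bounded away from $0$ on the annulus $\frac32\le|y|\le2$. The symmetric part of the derivative of the second term is $O(c)$ and vanishes outside this annulus. So for small $c\in(0,1)$, $(y-y')\cdot(\alpha(y)-\alpha(y'))\ge0$ for all $y,y'$.

Take $R_1\ge2$ with $R_1^{p-1}\ge4$, and let $R_{j+1}=R_j^p$, so that $R_{j+1}\ge4R_j$. Define
\[
f(y)=-\sum_jR_j^p\,\alpha(y/R_j).
\]
The sum is locally finite, $f$ satisfies (H.3), and $|f(y)|\le2\sum_{R_j\le|y|}R_j^{p-1}|y|\le C|y|^p$.

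Let $\dot y=f(y)$ with $|y(0)|=R_j^p$. Then $|y|$ is nonincreasing, and it decreases at speed at most $\sum_{i\le j}R_i^p\le2R_j^p$. Up to time $1/4$ we therefore have $|y|\ge R_j^p/2\ge2R_j$. The tangential components of all terms of $f$ have the same sign, so during this time
\[
|f(y)|\ge cR_j^{p-1}|y|\ge\tfrac c2R_j^{2p-1}.
\]
Choose disjoint sets $E_j\subset[0,1]$ of measure $R_j^{1-2p}$, and put $h=\sum_j(R_j^p,0)1_{E_j}$. Then $\int|h|^qdx=\sum_jR_j^{pq+1-2p}$, which is finite for $q<2-1/p$. If $u$ were a weak solution, $\tau\mapsto u(T-\tau,x)$ would solve $\dot y=f(y)$, $y(0)=h(x)$, for a.a. $x$. This would give
\[
\int_0^T\!\!\int_0^1|f(u)|\,dx\,dt\ge\tfrac c2\big(T\wedge\tfrac14\big)\sum_jR_j^{2p-1}|E_j|=\infty,
\]
a contradiction. \eop

Since $p$ can be taken arbitrarily large, the exponent $2$ in the second case of Theorem \ref{T2}(c) is optimal too.

\begin{thebibliography}{99}
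\bibitem{BEH} K. Bahlali, E. H. Essaky and M. Hassani, $p$-integrable solutions to multidimensional BSDEs and degenerate systems of PDEs with logarithmic nonlinearities, arXiv:1007.2388.
\bibitem{BM} V. Bally and A. Matoussi, Weak solutions for SPDEs and backward doubly stochastic differential equations, J. Theoret. Probab. 14 (2001), 125--164.
\bibitem{BPS} V. Bally, E. Pardoux and L. Stoica, Backward stochastic differential equations associated to a symmetric Markov process, Potential Anal. 22 (2005), 17--60.
\bibitem{BL} G. Barles and E. Lesigne, SDE, BSDE and PDE, Pitman Res. Notes Math. Ser. 364 (1997), 47--80.
\bibitem{BS} H. Brezis and W. A. Strauss, Semi-linear second-order elliptic equations in $L^1$, J. Math. Soc. Japan 25 (1973), 565--590.
\bibitem{BDHPS} Ph. Briand, B. Delyon, Y. Hu, E. Pardoux and L. Stoica, $L^p$ solutions of backward stochastic differential equations, Stochastic Process. Appl. 108 (2003), 109--129.
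\bibitem{BHT} R. Buckdahn, Y. Hu and S. Tang, Uniqueness of solution to scalar BSDEs with $L\exp(\mu\sqrt{2\log(1+L)})$-integrable terminal values, Electron. Commun. Probab. 23 (2018).
\bibitem{Da} E. B. Davies, Heat Kernels and Spectral Theory, Cambridge University Press, 1989.
\bibitem{DM} F. Delarue and S. Menozzi, Density estimates for a random noise propagating through a chain of differential equations, J. Funct. Anal. 259 (2010), 1577--1630.
\bibitem{DL} R. J. DiPerna and P.-L. Lions, Ordinary differential equations, transport theory and Sobolev spaces, Invent. Math. 98 (1989), 511--547.
\bibitem{FLT} S. Fang, D. Luo and A. Thalmaier, Stochastic differential equations with coefficients in Sobolev spaces, J. Funct. Anal. 259 (2010), 1129--1168.
\bibitem{Fi} J. Fischer, Global existence of renormalized solutions to entropy-dissipating reaction-diffusion systems, Arch. Ration. Mech. Anal. 218 (2015), 553--587.
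\bibitem{Fr} A. Friedman, Partial Differential Equations of Parabolic Type, Prentice-Hall, 1964.
\bibitem{HT} Y. Hu and S. Tang, Existence of solution to scalar BSDEs with $L\exp\big(\sqrt{\frac2\lambda\log(1+L)}\big)$-integrable terminal values, Electron. Commun. Probab. 23 (2018).
\bibitem{K1} T. Klimsiak, Semilinear elliptic systems with measure data, arXiv:1303.4930.
\bibitem{K2} T. Klimsiak, Semi-Dirichlet forms, Feynman-Kac functionals and the Cauchy problem for semilinear parabolic equations, arXiv:1401.3643.
\bibitem{Ku} H. Kunita, Stochastic Flows and Stochastic Differential Equations, Cambridge University Press, 1990.
\bibitem{KS} S. Kusuoka and D. Stroock, Applications of the Malliavin calculus II, J. Fac. Sci. Univ. Tokyo Sect. IA Math. 32 (1985), 1--76.
\bibitem{LL} C. Le Bris and P.-L. Lions, Existence and uniqueness of solutions to Fokker--Planck type equations with irregular coefficients, Comm. Partial Differential Equations 33 (2008), 1272--1317.
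\bibitem{Li} J.-L. Lions, \'Equations diff\'erentielles op\'erationnelles et probl\`emes aux limites, Springer, 1961.
\bibitem{MX} A. Matoussi and M. Xu, Sobolev solution for semilinear PDE with obstacle under monotonicity condition, Electron. J. Probab. 13 (2008), 1035--1067.
\bibitem{PP1} E. Pardoux and S. Peng, Adapted solution of a backward stochastic differential equation, Systems Control Lett. 14 (1990), 55--61.
\bibitem{PP2} E. Pardoux and S. Peng, Backward stochastic differential equations and quasilinear parabolic partial differential equations, Lect. Notes Control Inf. Sci. 176 (1992), 200--217.
\bibitem{PR} E. Pardoux and A. R\u a\c scanu, Stochastic Differential Equations, Backward SDEs, Partial Differential Equations, Springer, 2014.
\bibitem{ZZ} Q. Zhang and H. Zhao, Probabilistic representation of weak solutions of partial differential equations with polynomial growth coefficients, J. Theoret. Probab. 25 (2012), 396--423; arXiv:0902.1148.
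\end{thebibliography}

\end{document}
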